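\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\inv}{^{-1}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Jrel}{\mathrel{\mathscr{J}}}
\newcommand{\Rrel}{\mathrel{\mathscr{R}}}
\newcommand{\Lrel}{\mathrel{\mathscr{L}}}
\newcommand{\Jord}{\leqslant_{\mathscr{J}}}
\newcommand{\Rord}{\leqslant_{\mathscr{R}}}
\newcommand{\Lord}{\leqslant_{\mathscr{L}}}
\newcommand{\Jords}{<_{\mathscr{J}}}
\newcommand{\Rords}{<_{\mathscr{R}}}
\newcommand{\Lords}{<_{\mathscr{L}}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{\textsf{#1.}}}

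\title{A short proof of the generic characterization\\ of generalized unary temporal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a class of languages $\Cs$, the class $\TL(\Cs)$ is defined by a unary temporal logic whose modalities may require the infix they jump over to lie in a language of $\Cs$. Place and Zeitoun proved that, for every prevariety $\Cs$, a regular language is in $\TL(\Cs)$ exactly when the $\Cs$-orbits of its syntactic morphism are in $\DA$. We give a short, self-contained proof of both implications. It needs no polynomial closure, no auxiliary alphabet and no previously known case of the theorem. Its core is a statement about a single word: a position at which the $\mathscr{R}$-class of the prefix changes is the first position of its logical type.
\end{abstract}

\section{Introduction}

\head{Context}
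Over finite words, two-variable first-order logic $\FO^2(<)$ has the expressive power of unary temporal logic~\cite{evw}. Th\'erien and Wilke~\cite{tw} showed that it defines the languages whose syntactic monoid lies in the variety $\DA$, which makes definability decidable. Richer signatures called for further work. Their effective characterization of the variant with successor rests on Almeida's theorem that $\DA$ is local~\cite{almeida}, and a direct proof was later given by Place and Segoufin~\cite{ps}. The variant with ``between'' predicates was settled by Krebs, Lodaya, Pandya and Straubing~\cite{klps}.

\head{The generic characterization}
These logics are instances of one operator $\Cs\mapsto\TL(\Cs)$, due to Place and Zeitoun~\cite{pzupol}. When $\Cs$ is a Boolean algebra, $\TL(\Cs)$ is also the class $\FO^2(\mathbb{I}_\Cs)$, whose predicates test the infix between two positions for membership in languages of $\Cs$. In~\cite{pz}, the same authors characterized $\TL(\Cs)$ for all prevarieties $\Cs$ at once: certain monoids inside the syntactic monoid, the $\Cs$-orbits, must belong to $\DA$. This theorem is now a main tool for studying the hierarchies obtained by iterating the operator~\cite{pznav}.

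The only proof of it that we know is the original one. Its hard direction imports two results of~\cite{pzupol} on unambiguous and Boolean polynomial closure: the algebraic characterization of $\mathrm{UPol}(\mathrm{BPol}(\Cs))$, and the inclusion of this class in $\TL(\Cs)$. It applies them to a chain of auxiliary languages over a new alphabet. Words are then repeatedly contracted, and formulas are translated back along the contractions. The combinatorial part of the easy direction is imported from~\cite{pzupol} as well.

\head{Contributions}
We prove the full theorem without these ingredients. Besides the definition of syntactic morphisms, we rely on one textbook lemma about Green's relations and on Ramsey's theorem for triangles.

The hard direction concerns \emph{drops}: the positions where the image of the prefix strictly decreases in the $\mathscr{R}$-order, and their mirror images. It has two steps.
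\begin{enumerate}
\item If every drop is the first position of its logical type (the last one, for mirror images), then the type of a word determines its image. Indeed, one may split two equivalent words at a drop and use induction (Proposition~\ref{prop:value}).
\item Drops do have this property. An earlier position of the same type would have the same surroundings, and the equation of $\DA$ would force a drop there too (Proposition~\ref{prop:tame}).
\end{enumerate}
The second step takes place inside one word, which is never modified. A single relativization lemma serves both steps.

\head{Earlier ideas that we use}
From~\cite{pz} we keep the induction along the $\mathscr{J}$-order of a monoid recognizing languages of $\Cs$, and the idea of cutting a word into blocks to which the logic can be confined. Our marks play the role of their pointed positions, but are defined directly on the given word. Factorizing at drops, and recovering an element from its $\mathscr{R}$- and $\mathscr{L}$-classes, are classical techniques going back to Sch\"utzenberger~\cite{sch65,sch76}; see~\cite{tw,dgk} for their use with $\FO^2(<)$. Lemma~\ref{lem:transfer} adapts a lemma of Kufleitner and Lauser~\cite[Lemma~2]{kl}, who use it to locate drops when the successor is available. The same computation occurs in~\cite{ps}. Both papers look for an idempotent in a bounded window, as Straubing did in~\cite{str}, and so do we. For the easy direction, we take the words used in~\cite{pz,pzupol} and carry out the classical game argument sketched in~\cite{ps}.

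\head{Organization of the paper}
Section~\ref{sec:prelims} fixes the notation, and Section~\ref{sec:orbits} recalls orbits. Section~\ref{sec:utl} presents the logic, its types and the relativization lemma. The theorem is stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $A$ is a finite alphabet. The \emph{positions} of a word $w=a_1\cdots a_{|w|}\in A^*$ are $0,\dots,|w|+1$. Their labels are $w[0]=\mathit{min}$, $w[|w|+1]=\mathit{max}$, and $w[p]=a_p$ otherwise. We write
\[
w(p,q)=a_{p+1}\cdots a_{q-1}\quad\text{if }p<q,
\qquad
w[p,q)=a_p\cdots a_{q-1}\quad\text{if }1\le p\le q.
\]

\head{Classes}
A \emph{prevariety} is a set $\Cs$ of regular languages over $A$ that contains $A^*$ and is closed under Boolean operations and under the quotients $K\mapsto x\inv Ky\inv=\{w\mid xwy\in K\}$. A language $L_1$ is \emph{$\Cs$-separable} from $L_2$ if some $K\in\Cs$ contains $L_1$ and is disjoint from $L_2$. Deciding this for two given regular languages is the \emph{$\Cs$-separation problem}.

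\head{Monoids}
We let $\omega\ge1$ be an integer such that $s^\omega$ is idempotent for all elements $s$ of the finite monoids at hand. An element $s$ of a monoid $M$ is \emph{regular} if $s\in sMs$. Green's preorders are given by $s\Rord t$ if $s\in tM$, by $s\Lord t$ if $s\in Mt$, and by $s\Jord t$ if $s\in MtM$. Their equivalences are $\mathscr{R}$, $\mathscr{L}$, $\mathscr{J}$, and their strict parts are written with $<$. Note that $s\Rrel t$ implies $rs\Rrel rt$. The following lemma can be found in~\cite{pin}.

\begin{lemma}\label{lem:green}
Let $s\Jrel t$ in a finite monoid. If $s\Rord t$, then $s\Rrel t$. If $s\Lord t$, then $s\Lrel t$.
\end{lemma}

For $M$ finite and $s\in M$, let $\depth(s)$ be the number of $t\in M$ with $s\Jord t$. It lies between $1$ and $|M|$. If $s\Jord t$, then $\depth(t)\le\depth(s)$, with equality only if $s\Jrel t$.

\head{Syntactic morphisms}
A morphism $\alpha:A^*\to M$ \emph{recognizes} the languages $\alpha\inv(F)$ with $F\subseteq M$. The \emph{syntactic morphism} of $L$ is the quotient map of the congruence that identifies $u$ and $v$ when $xuy\in L\Leftrightarrow xvy\in L$ for all $x,y\in A^*$. It is surjective and recognizes $L$, and its image is finite when $L$ is regular.

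\section{Orbits}\label{sec:orbits}

The material of this section comes from~\cite{pzsf,pzupol}. We include the proofs, which take a few lines. Let $\Cs$ be a prevariety and $\alpha:A^*\to M$ a morphism onto a finite monoid.

\head{$\Cs$-pairs}
A pair $(s,t)\in M^2$ is a \emph{$\Cs$-pair} if $\alpha\inv(s)$ is not $\Cs$-separable from $\alpha\inv(t)$. A \emph{$\Cs$-morphism} is a morphism $\eta:A^*\to N$ onto a finite monoid that recognizes only languages of $\Cs$. The \emph{$\eta$-pairs} are the pairs $(\alpha(u),\alpha(v))$ such that $\eta(u)=\eta(v)$.

\begin{lemma}\label{lem:pairs}
The following properties hold.
\begin{enumerate}
\item Any finitely many languages of $\Cs$ are recognized by a common $\Cs$-morphism.
\item For every $\Cs$-morphism $\eta$, each $\Cs$-pair is an $\eta$-pair.
\item For some $\Cs$-morphism $\eta$, the $\Cs$-pairs are exactly the $\eta$-pairs.
\end{enumerate}
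\end{lemma}

\begin{proof}
(1) A syntactic class of $K\in\Cs$ is a Boolean combination of the finitely many quotients of $K$, so it is in $\Cs$. Take the product of the syntactic morphisms, restricted to its image.

(2) If $(s,t)$ is not an $\eta$-pair, then $\eta\inv(\eta(\alpha\inv(s)))\in\Cs$ separates $\alpha\inv(s)$ from $\alpha\inv(t)$.

(3) Choose a separator in $\Cs$ for each pair that is not a $\Cs$-pair, and apply (1) to these separators. None of these pairs is then an $\eta$-pair. Conclude with (2).
\end{proof}

\head{$\Cs$-orbits}
The \emph{$\Cs$-orbit} of an idempotent $e\in M$ is
\[
M_e=\{ese\mid (e,s)\text{ is a $\Cs$-pair}\}.
\]
By Lemma~\ref{lem:pairs}(3), the $\Cs$-pairs form a submonoid of $M^2$ containing $(e,e)$. So if $(e,s)$ and $(e,t)$ are $\Cs$-pairs, then so is $(e,set)$. Hence $M_e$ is a monoid with identity $e$.

\section{Generalized unary temporal logic}\label{sec:utl}

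\subsection{Definition}

The formulas of $\TL[\Cs]$ are generated from $\top$, $\bot$ and the labels in $A\cup\{\mathit{min},\mathit{max}\}$ by Boolean connectives and by modalities $\mathrm{F}_K$ and $\mathrm{P}_K$, for $K\in\Cs$. They are evaluated at a position $p$ of a word $w$. A label holds at the positions that carry it, and
\begin{align*}
w,p\models\mathrm{F}_K\,\varphi &\iff w(p,q)\in K\text{ and }w,q\models\varphi\text{ for some position }q>p,\\
w,p\models\mathrm{P}_K\,\varphi &\iff w(q,p)\in K\text{ and }w,q\models\varphi\text{ for some position }q<p.
\end{align*}
The class $\TL(\Cs)$ consists of the languages $\{w\mid w,0\models\varphi\}$ with $\varphi\in\TL[\Cs]$.

\subsection{Types}

Fix a morphism $\eta:A^*\to N$ into a finite monoid. We use the usual back-and-forth equivalences. Let $w,p\cong_0w',p'$ when $w[p]=w'[p']$. Let $w,p\cong_{k+1}w',p'$ when $w[p]=w'[p']$, every position $q\ne p$ of $w$ has an \emph{answer} in $w'$, and conversely. An answer to $q>p$ is a position $q'>p'$ such that
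\[
\eta(w(p,q))=\eta(w'(p',q'))\quad\text{and}\quad w,q\cong_kw',q'.
\]
Answers to $q<p$ are defined symmetrically. By induction, $\cong_{k+1}$ refines $\cong_k$. The $\cong_k$-class of $(w,p)$ is the \emph{$k$-type} of $p$. We write $w\cong_kw'$ when $w,0\cong_kw',0$ and $w,|w|+1\cong_kw',|w'|+1$.

A position is \emph{$k$-first} if no earlier position of the word has its $k$-type, and \emph{$k$-last} if no later one does. Both properties persist when $k$ increases. We record three observations.
\begin{itemize}
\item[(T1)] The $1$-type of a position $p\geq1$ determines $\eta(w(0,p))$.
\item[(T2)] If $w,p\cong_{k+1}w',p'$ for some $p$ and $p'$, then $w\cong_kw'$.
\item[(T3)] Let $\tau$ be a $k$-type. In words where $\tau$ occurs, the $(k+1)$-type of a position determines whether it lies before, at, or after the first position of type $\tau$.
\end{itemize}
The first two hold because $\mathit{min}$ and $\mathit{max}$ each label only one position. The third holds because the $(k+1)$-type tells whether $\tau$ occurs at the position, and whether it occurs earlier.

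\begin{lemma}\label{lem:types}
Let $\Cs$ be a prevariety. A language is in $\TL(\Cs)$ if and only if it is a union of $\cong_k$-classes of words, for some $k$ and some $\Cs$-morphism $\eta$.
\end{lemma}

\begin{proof}
Given a formula, let $\eta$ be a $\Cs$-morphism recognizing the languages in its modalities, and let $k$ be the nesting depth of the modalities. By structural induction, the truth of the formula at a position depends only on the $k$-type: an answer to a witness is a witness.

Conversely, let $\eta$ be a $\Cs$-morphism. By induction on $k$, there are finitely many $k$-types $\tau$, each defined by a formula $\varphi_\tau$. Indeed, a $(k+1)$-type is specified by a label and by the truth values of $\mathrm{F}_{\eta\inv(r)}\,\varphi_\tau$ and $\mathrm{P}_{\eta\inv(r)}\,\varphi_\tau$, for all $r\in N$ and all $k$-types $\tau$. By (T2), membership in a union of $\cong_k$-classes depends only on the $(k+1)$-type of position $0$.
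\end{proof}

\subsection{Relativization}

Suppose that some positions of $w$, including $0$ and $|w|+1$, are designated as \emph{cuts}. A \emph{block} is an interval $[i,j]$ whose ends are consecutive cuts, and its \emph{content} is the word $w(i,j)$. We identify $p\in[i,j]$ with position $p-i$ of the content. Its type in the content is its \emph{local} type in the block.

Consider cuts in two words $w$ and $w'$, which may be equal. They are \emph{$c$-visible} if the following holds, with the same rules for both words:
\begin{itemize}
\item the $c$-type of a position determines whether it is a cut;
\item for $p<q$, the $c$-types of $p$ and $q$ and the image under $\eta$ of the infix between them determine whether a cut lies strictly between them.
\end{itemize}

\begin{lemma}\label{lem:rel}
Assume that the cuts are $c$-visible. Let $[i,j]$ and $[i',j']$ be blocks of $w$ and $w'$. Let $p\in[i,j]$ and $p'\in[i',j']$ be both left ends, both right ends, or both interior. If $w,p\cong_{c+k}w',p'$, then $p$ and $p'$ have the same local $k$-type. If moreover $k\ge1$, then $w,i\cong_{c+k-1}w',i'$.
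\end{lemma}

\begin{proof}
We use induction on $k$. The local labels of $p$ and $p'$ agree, which settles $k=0$. Let $k\ge1$, let $q\ne p$ be in $[i,j]$, and let $q'$ be an answer in $w'$, so that $w,q\cong_{c+k-1}w',q'$. Say $q<p$, the other case being symmetrical. Then $p\neq i$, so $p'\ne i'$. By visibility, no cut lies strictly between $q'$ and $p'$, and $q'$ is a cut exactly when $q$ is. Thus $i'\le q'<p'$, and $q'=i'$ exactly when $q=i$. By induction, $q$ and $q'$ have the same local $(k-1)$-type, so $q'$ is also an answer in the contents. Exchanging $w$ and $w'$ completes the proof of the first assertion. The second one is immediate if $p=i$, and follows by taking $q=i$ otherwise.
\end{proof}

\section{Algebraic characterization of $\TL(\Cs)$}\label{sec:main}

\subsection{Statement}

The variety $\DA$ consists of the finite monoids in which all elements $s,t$ satisfy
\begin{equation}\label{eq:da}
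(st)^\omega=(st)^\omega\,t\,(st)^\omega.
\end{equation}
Taking $s=1$ gives $t^\omega=t^{\omega+1}$. Multiplying \eqref{eq:da} by $t$ on the left and by $(st)^{\omega-1}s$ on the right gives its mirror image $(ts)^\omega=(ts)^\omega t(ts)^\omega$. We may therefore argue by left-right symmetry.

\begin{theorem}[Place and Zeitoun~\cite{pz}]\label{thm:main}
Consider a prevariety $\Cs$ and a regular language $L$ with syntactic morphism $\alpha:A^*\to M$. Then $L\in\TL(\Cs)$ if and only if the $\Cs$-orbit of every idempotent of $M$ belongs to $\DA$.
\end{theorem}

An algorithm for $\Cs$-separation computes the orbits, so it yields one for membership in $\TL(\Cs)$. The characterizations of~\cite{tw,klps} follow by computing the orbits for three particular classes $\Cs$, see~\cite[Section~5.2]{pz}.

\subsection{Proof of Theorem~\ref{thm:main}: from $\TL(\Cs)$ to $\DA$}

This direction rests on one equivalence between words.

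\begin{proposition}\label{prop:game}
Let $\eta:A^*\to N$ map $z,u,v\in A^*$ to the same idempotent $f$. Let $k\ge1$, $m>2k$, $X=z^kuz^k$ and $Y=z^kvz^k$. Then, for all $x,y\in A^*$,
\[
x(XY)^m(XY)^my\ \cong_k\ x(XY)^m\,Y\,(XY)^my.
\]
\end{proposition}

\begin{proof}
Call these words $w$ and $w'$. The copies of $z,u,v$ from which they are written, empty or not, are their \emph{pieces}. Let $\ell\le k$. In either word, the \emph{$\ell$-head} consists of position $0$ and the prefix $x(XY)^{2\ell}$. The \emph{$\ell$-tail} consists of the suffix $(XY)^{2\ell}y$ and the last position. The other positions are \emph{$\ell$-central}. The \emph{$\ell$-view} of an $\ell$-central position is its offset in its piece, together with the sequence of $2\ell+1$ pieces centered there. As $X$ and $Y$ begin and end with $z^k$, the view depends only on the word $X$ or $Y$ containing the position and on its place in that word.

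A position of $w$ and a position of $w'$ are \emph{$\ell$-similar} if they are at the same place in the $\ell$-heads, at the same place in the $\ell$-tails, or $\ell$-central with the same $\ell$-view. We show by induction on $\ell\le k$ that $\ell$-similar positions have the same $\ell$-type, which proves the proposition. Similar positions have equal labels, so this holds for $\ell=0$. Let $\ell<k$ and let $p,p'$ be $(\ell+1)$-similar. We answer a position $q>p$ of $w$ by an $\ell$-similar $q'$. Moves to the left and moves in $w'$ are treated alike.

\emph{Case 1: $q$ is in the $\ell$-head, or $p$ is in the $(\ell+1)$-tail, or no whole piece lies strictly between $p$ and $q$.} Take $q'=p'+(q-p)$. If $p$ is not $(\ell+1)$-central, then the move, and the $\ell$-view of $q$ if it has one, stay in the common prefix $x(XY)^m$ or in the common suffix $(XY)^my$ (end positions included), because $m>2k$. If $p$ is $(\ell+1)$-central, then $q$ is in the piece of $p$ or in the next one. Hence $q$ and $q'$ are $\ell$-central, and their $\ell$-views can be read from the common $(\ell+1)$-view of $p$ and $p'$. In both situations, $w(p,q)=w'(p',q')$ and $q,q'$ are $\ell$-similar.

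\emph{Case 2: otherwise.} As $q$ is not in the $\ell$-head, it is $\ell$-similar to a position $q'$ lying in the $\ell$-tail of $w'$ or in the copy of $XY$ just before it. As $p'$ is not in the $(\ell+1)$-tail, a whole copy of $XY$ lies between $p'$ and $q'$. So each of $w(p,q)$ and $w'(p',q')$ consists of a word $\lambda$, then at least one whole piece, then a word $\rho$. Here $\lambda$ is what follows $p$ in its piece (or in $x$), and $\rho$ is what precedes $q$ in its piece (or in $y$). By similarity, $\lambda$ and $\rho$ are the same in both words. Both infixes thus have image $\eta(\lambda)f\eta(\rho)$.
\end{proof}

Now assume that $L\in\TL(\Cs)$, and take $\eta$ and $k\ge1$ from Lemma~\ref{lem:types}. Let $e\in M$ be idempotent and let $(e,s)$ and $(e,t)$ be $\Cs$-pairs. By Lemma~\ref{lem:pairs}(2), there are words $x_1,x_2,y_1,y_2$ with $\eta(x_i)=\eta(y_i)$, $\alpha(x_i)=e$, $\alpha(y_1)=s$ and $\alpha(y_2)=t$. The words
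\[
z=(x_1x_2)^\omega,\qquad u=z\,y_1x_2\,(x_1x_2)^{\omega-1},\qquad v=(x_1x_2)^{\omega-1}\,x_1y_2\,z
\]
have the same idempotent image under $\eta$. Their images under $\alpha$ are $e$, $ese$ and $ete$. Apply Proposition~\ref{prop:game} with $m$ a multiple of $\omega$. Since $L$ is a union of $\cong_k$-classes and $x,y$ are arbitrary, $\alpha$ identifies $(XY)^{2m}$ with $(XY)^mY(XY)^m$. This is \eqref{eq:da} for the elements $ese$ and $ete$. Hence $M_e\in\DA$.

\subsection{Proof of Theorem~\ref{thm:main}: from $\DA$ to $\TL(\Cs)$}

Assume that all $\Cs$-orbits are in $\DA$. Fix the $\Cs$-morphism $\eta:A^*\to N$ of Lemma~\ref{lem:pairs}(3); all types now refer to it. Let $\beta(w)=(\alpha(w),\eta(w))$, let $S=\beta(A^*)\subseteq M\times N$, and let $\pi:S\to N$ be the second projection. For an idempotent $e\in S$, consider the monoid
\[
S_e=\{s\in eSe\mid\pi(s)=\pi(e)\}.
\]
If $e=(e_1,f)$ and $(s_1,f)\in S_e$, then $(e_1,s_1)$ is an $\eta$-pair and $s_1=e_1s_1e_1$. So the first projection embeds $S_e$ in the orbit $M_{e_1}$, and $S_e\in\DA$. This hypothesis is used only in the next two lemmas.

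\begin{lemma}\label{lem:equal}
Let $s,s'\in S$ satisfy $s\Rrel s'$, $s\Lrel s'$ and $\pi(s)=\pi(s')$. If $s$ is regular, then $s=s'$.
\end{lemma}

\begin{proof}
Write $s=sts$ and $s=s'b$. Since $s'\in sS\cap Ss$, we have $s'=sts'=s'ts$. Put $e=ts$ and $a=ts'$. Then $e$ is idempotent, $ea=ae=a$ and $\pi(a)=\pi(e)$. Thus $a\in S_e$, whence $a^\omega=a^{\omega+1}$. From $ab=e$ and $ae=a$, we get $a^\omega b^\omega=e$. Therefore $a=a^{\omega+1}b^\omega=e$, and $s'=sa=se=s$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $e\in S$ be idempotent. Let $s,s'\in Se$ satisfy $s\Rrel s'$ and $\pi(e)\Jord\pi(s)=\pi(s')$. For every $t\in S$, if $st\Rrel s$, then $s't\Rrel s'$.
\end{lemma}

\begin{proof}
Choose $a,b,y\in S$ with $sa=s'$, $s'b=s$ and $sty=s$. As $se=s$ and $s'e=s'$, we may take $a,b\in eSe$, and $c=etye$ satisfies $sc=s$. Let $x\in\{a,b,c\}$. Then $\pi(s)\pi(x)=\pi(s)$. Lemma~\ref{lem:green} gives $\pi(e)\Lrel\pi(s)$, so $\pi(x)=\pi(e)\pi(x)=\pi(e)$. Hence $a,b,c\in S_e$. Since $s'bca=s'$, equation~\eqref{eq:da} for $b$ and $ca$ yields
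\[
s'=s'(bca)^\omega=s'(bca)^\omega\,ca\,(bca)^\omega=s'ca(bca)^\omega\in s'tS.\qedhere
\]
\end{proof}

\head{Drops}
Let $1\le p\le|w|$ and write $w=w_1aw_2$, where $a$ is the letter at position $p$. We call $p$ an \emph{$\mathscr{R}$-drop} if $\beta(w_1a)\Rords\beta(w_1)$, and an \emph{$\mathscr{L}$-drop} if $\beta(aw_2)\Lords\beta(w_2)$. A word has fewer than $|S|$ drops of each kind. It is \emph{$\ell$-tame} if its $\mathscr{R}$-drops are $\ell$-first and its $\mathscr{L}$-drops are $\ell$-last. Here are the two steps announced in the introduction.

\begin{proposition}\label{prop:value}
Let $U$ be a set of $\ell$-tame words that is closed under taking infixes. There exists $k$ such that $u\cong_kv$ implies $\beta(u)=\beta(v)$ for all $u,v\in U$.
\end{proposition}

\begin{proposition}\label{prop:tame}
There exists $\ell$ such that all words are $\ell$-tame.
\end{proposition}

Together, for $U=A^*$, they show that $L$ is a union of $\cong_k$-classes. Then $L\in\TL(\Cs)$ by Lemma~\ref{lem:types}, and the theorem follows. We prove them in turn.

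\begin{proof}[Proof of Proposition~\ref{prop:value}]
Write $d(w)=\depth(\beta(w))$. We show by induction on $h$ that, for $u,v\in U$,
\[
d(u)+d(v)\le h\ \text{ and }\ u\cong_{h(\ell+3)}v\quad\text{imply}\quad\beta(u)=\beta(v).
\]
The case $h=2|S|$ is the proposition, and the case $h=0$ is vacuous. Let $h\ge1$ and $k=(h-1)(\ell+3)$. Suppose that $u,v$ satisfy both hypotheses but $\beta(u)\ne\beta(v)$. We prove that
\begin{equation}\label{eq:half}
\beta(v)\Rord\beta(u)\quad\text{and}\quad\beta(u)\text{ is regular}.
\end{equation}
Exchanging $u$ with $v$, and left with right, then gives $\beta(u)\Rrel\beta(v)$ and $\beta(u)\Lrel\beta(v)$. As $\eta(u)=\eta(v)$ by (T1), this contradicts Lemma~\ref{lem:equal}.

If $u$ has no $\mathscr{R}$-drop, then $\beta(u)\Rrel1_S$ and \eqref{eq:half} is clear. Otherwise, let $p$ be its last $\mathscr{R}$-drop. Since $u\cong_{k+\ell+3}v$, some position $p'$ of $v$ has the same $(k+\ell+2)$-type as $p$. Split $u=u_1au_2$ at $p$ and $v=v_1av_2$ at $p'$. As $p$ is $\ell$-first, (T3) shows that $p'$ is $\ell$-first too, and that the cuts $\{0,p,|u|+1\}$ and $\{0,p',|v|+1\}$ are $(\ell+1)$-visible. Lemma~\ref{lem:rel} and (T2) give
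\[
u_1\cong_kv_1\quad\text{and}\quad u_2\cong_kv_2.
\]
By the choice of $p$, we have $\beta(u)\Rrel\beta(u_1a)\Rords\beta(u_1)$, so $d(u_1)<d(u)$ by Lemma~\ref{lem:green}. Since $d(v_1)\le d(v)$, induction yields $\beta(u_1)=\beta(v_1)$. Thus $\beta(v)\Rord\beta(u_1a)\Rrel\beta(u)$.

As $\beta(u)\ne\beta(v)$, we must now have $\beta(u_2)\ne\beta(v_2)$. By induction, this forces $d(u_2)=d(u)$, so $\beta(u_2)\Lrel\beta(u)$ by Lemma~\ref{lem:green}. Hence $\beta(u)=\beta(u_1a)\beta(u_2)\in\beta(u)S\beta(u)$, which proves \eqref{eq:half}.
\end{proof}

\head{Marks}
For Proposition~\ref{prop:tame}, we need visible cuts whose blocks are simpler than the whole word. Let $w$ be a word with $\eta(w)\Jords1_N$. An infix $x$ of $w$ is \emph{high} if $\eta(w)\Jords\eta(x)$. Otherwise it is \emph{low}, and then $\eta(x)\Jrel\eta(w)$. The empty word is high, and so is every infix of a high word.

The \emph{marks} of $w$ are $0$, $|w|+1$, and the positions $p\in\{1,\dots,|w|\}$ that have a \emph{witness}: a position $y>p$ such that $w(p,y)$ is high and $w[p,y)$ is low.

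\begin{lemma}\label{lem:marks}
Take the marks of $w$ as cuts.
\begin{enumerate}
\item These cuts are $1$-visible, and the content of every block is high.
\item Let $1\le p<q<r$ be marks with $\eta(w[p,r))=\eta(w[q,r))$. Then $w[p,r)$ is low.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By definition, being a mark depends only on the $1$-type. Let $p<q$. We claim that no mark lies strictly between $p$ and $q$ if and only if
\begin{equation}\label{eq:nomark}
\text{for every position $y\ge q$, if $w[q,y)$ is high, then $w(p,y)$ is high.}
\end{equation}
If there is no such mark, then a high infix $w[q,y)$ stays high as we prepend the letters at positions $q-1,\dots,p+1$ one by one. If there is such a mark, with witness $y$, then \eqref{eq:nomark} fails for the position $\max(y,q)$. This proves the claim.

Since $w(p,y)=w(p,q)\,w[q,y)$, condition \eqref{eq:nomark} depends only on $\eta(w(p,q))$ and on the set $\{\eta(w[q,y))\mid y\ge q\}$. The $1$-type of $q$ determines this set, so the cuts are $1$-visible. Taking $y=q$ in \eqref{eq:nomark} shows that contents are high.

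(2) Let $y$ be a witness for $p$. If $y>r$, then $\eta(w[p,y))=\eta(w[q,y))$. This is impossible, as $w[p,y)$ is low while $w[q,y)$ is an infix of the high word $w(p,y)$. So $y\le r$, and $w[p,r)$ has the low prefix $w[p,y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Let $U_h=\{w\in A^*\mid\depth(\eta(w))\le h\}$. These sets are closed under taking infixes, with $U_0=\emptyset$ and $U_{|N|}=A^*$. We show by induction on $h$ that, for some $\ell$, all words of $U_h$ are $\ell$-tame. Let $h\ge1$. By induction and Proposition~\ref{prop:value}, there is $k$ such that
\begin{itemize}
\item[(a)] all words of $U_{h-1}$ are $k$-tame;
\item[(b)] $u\cong_kv$ implies $\beta(u)=\beta(v)$ for all $u,v\in U_{h-1}$.
\end{itemize}
By Ramsey's theorem, there is $n$ such that every coloring of the edges of the complete graph on $n$ vertices by elements of $S$ has a monochromatic triangle.

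\begin{claim}
Let $q$ be an $\mathscr{R}$-drop of $w\in U_h$. Let $g$ be the previous $\mathscr{R}$-drop, or $g=0$ if there is none. If $g$ is $\ell$-first and $\ell>k$, then $q$ is $(\ell+n+1)$-first.
\end{claim}

Position $0$ is $(k+1)$-first, so the claim implies that all $\mathscr{R}$-drops of $w$ are $(k+1+|S|(n+1))$-first. The $\mathscr{L}$-drops are symmetrical. It therefore suffices to prove the claim.

Write $s_x=\beta(w(0,x))$ for each position $x\ge1$. By the choice of $g$ and $q$,
\begin{equation}\label{eq:segment}
s_x\Rrel s_q\ \text{ for }g<x\le q,\qquad\text{and}\qquad s_x\Rords s_q\ \text{ for }x>q.
\end{equation}
Suppose that some $p<q$ has the same $(\ell+n+1)$-type as $q$. By (T3), we have $p>g$. We reach a contradiction in each of three cases.

\smallskip
\emph{Case 1: $\eta(w)\Jrel1_N$.} By (T1), $\pi(s_p)=\pi(s_q)$, and this element is $\mathscr{J}$-equivalent to $1_N$. By \eqref{eq:segment}, $s_{p+1}\Rrel s_p\Rrel s_q$. Apply Lemma~\ref{lem:transfer} to $s_p$ and $s_q$, with $e=1_S$ and $t=\beta(w[p])=\beta(w[q])$. We obtain $s_{q+1}\Rrel s_q$, contradicting \eqref{eq:segment}.

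\smallskip
In the remaining cases $\eta(w)\Jords1_N$, and we cut $w$ at its marks $m_0<m_1<\cdots$. By Lemma~\ref{lem:marks}(1), the contents of the blocks are in $U_{h-1}$, and Lemma~\ref{lem:rel} applies with $c=1$. Let $i\le j$ be such that $m_i\le p<m_{i+1}$ and $m_j\le q<m_{j+1}$. Having the same $1$-type, $p$ and $q$ are both left ends or both interior in these blocks.

\smallskip
\emph{Case 2: $i=j$.} Then $p$ and $q$ are interior, and they have the same local $k$-type by Lemma~\ref{lem:rel}. By (a), $q$ is not an $\mathscr{R}$-drop of the content, that is, $\beta(w(m_i,q+1))\Rrel\beta(w(m_i,q))$. Multiplying on the left by $s_{m_i+1}$ gives $s_{q+1}\Rrel s_q$, contradicting \eqref{eq:segment}.

\smallskip
\emph{Case 3: $i<j$.} We walk back from $p$ and from $q$, one mark at a time. We show by induction on $d=0,\dots,n-1$ that the marks $m_{i-d}$ and $m_{j-d}$ exist and satisfy
\begin{equation}\label{eq:walk}
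w,m_{i-d}\cong_{\ell+n-d}w,m_{j-d}\qquad\text{and}\qquad m_{i-d}>g.
\end{equation}
The equivalence comes from the second assertion of Lemma~\ref{lem:rel}. For $d=0$, apply it to $p$ and $q$. For $d\ge1$, apply it to $m_{i-d+1}$ and $m_{j-d+1}$, which exceed $g$ and so are right ends of blocks. Next, we have $m_{j-d}\ge m_{i-d+1}>g$; for $d=0$ this holds because $m_{i+1}>p$. As $g$ is $\ell$-first and $\ell+n-d>\ell$, (T3) gives $m_{i-d}>g$. This proves \eqref{eq:walk}.

By \eqref{eq:walk}, Lemma~\ref{lem:rel} and (T2), the blocks starting at $m_{i-d}$ and $m_{j-d}$ have $\cong_k$-equivalent contents, since $\ell>k$. These two marks also carry the same letter. So (b) yields
\begin{equation}\label{eq:same}
\beta\bigl(w[m_{i-d},m_{i-d+1})\bigr)=\beta\bigl(w[m_{j-d},m_{j-d+1})\bigr)\qquad\text{for }0\le d<n.
\end{equation}
By the choice of $n$, there are indices $i-n<a<b<c\le i$ and $e\in S$ such that
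\[
\beta(w[m_a,m_b))=\beta(w[m_b,m_c))=\beta(w[m_a,m_c))=e.
\]
This $e$ is idempotent, and $\pi(e)\Jrel\eta(w)$ by Lemma~\ref{lem:marks}(2). Put
\[
s=s_{m_c},\qquad s'=s_{m_{c+j-i}},\qquad t=\beta(w[m_c,m_{i+1})).
\]
Clearly $s\in Se$ and $st=s_{m_{i+1}}$. By \eqref{eq:same}, we also have $s'\in Se$ and $s't=s_{m_{j+1}}$. By \eqref{eq:walk} and (T1), $\pi(s)=\pi(s')$, and moreover $\pi(e)\Jrel\eta(w)\Jord\pi(s)$. Finally, the marks $m_c$, $m_{c+j-i}$ and $m_{i+1}$ are greater than $g$ and at most $m_j\le q$, so $s\Rrel s'\Rrel st$ by \eqref{eq:segment}. Lemma~\ref{lem:transfer} now gives $s_{m_{j+1}}=s't\Rrel s'\Rrel s_q$. As $m_{j+1}>q$, this contradicts \eqref{eq:segment}.
\end{proof}

\section{Conclusion}

The characterization of $\TL(\Cs)$ comes down to the fact that the logic can locate drops. The hypothesis on orbits enters through two short computations: Lemma~\ref{lem:equal} uses only aperiodicity, and Lemma~\ref{lem:transfer} applies the equation of $\DA$ once. The passage from familiar signatures to arbitrary prevarieties is made by the marks, which are recognized by $1$-types and among which Ramsey's theorem finds an idempotent in the required $\mathscr{J}$-class.

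Place and Zeitoun~\cite{pz} also characterize the pure-future and pure-past fragments of $\TL(\Cs)$, in separate theorems that we have not revisited. It would be interesting to know whether drops can help with separation for $\TL(\Cs)$, where the input morphism need not satisfy any equation.

\begin{thebibliography}{99}

\bibitem{almeida}
J.~Almeida. A syntactical proof of locality of DA. \emph{International Journal of Algebra and Computation}, 6(2):165--177, 1996.

\bibitem{dgk}
V.~Diekert, P.~Gastin and M.~Kufleitner. A survey on small fragments of first-order logic over finite words. \emph{International Journal of Foundations of Computer Science}, 19(3):513--548, 2008.

\bibitem{evw}
K.~Etessami, M.~Y. Vardi and T.~Wilke. First-order logic with two variables and unary temporal logic. \emph{Information and Computation}, 179(2):279--295, 2002.

\bibitem{klps}
A.~Krebs, K.~Lodaya, P.~K. Pandya and H.~Straubing. Two-variable logics with some betweenness relations: Expressiveness, satisfiability and membership. \emph{Logical Methods in Computer Science}, 16(3):16:1--16:41, 2020.

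\bibitem{kl}
M.~Kufleitner and A.~Lauser. Quantifier alternation in two-variable first-order logic with successor is decidable. In \emph{STACS 2013}. Lemma numbering as in arXiv:1212.6500.

\bibitem{pin}
J.-\'E. Pin. \emph{Varieties of Formal Languages}. North Oxford Academic, 1986.

\bibitem{ps}
T.~Place and L.~Segoufin. Decidable characterization of $\FO^2(<,+1)$ and locality of DA. arXiv:1606.03217, 2016.

\bibitem{pzupol}
T.~Place and M.~Zeitoun. All about unambiguous polynomial closure. \emph{TheoretiCS}, 2, article~11, 2023.

\bibitem{pzsf}
T.~Place and M.~Zeitoun. Closing star-free closure. arXiv preprint, 2023.

\bibitem{pz}
T.~Place and M.~Zeitoun. A generic characterization of generalized unary temporal logic and two-variable first-order logic. In \emph{CSL 2024}, LIPIcs 288, pages 45:1--45:23. arXiv:2307.09349.

\bibitem{pznav}
T.~Place and M.~Zeitoun. Navigational hierarchies of regular languages. arXiv:2402.10080.

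\bibitem{sch65}
M.-P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control}, 8:190--194, 1965.

\bibitem{sch76}
M.-P. Sch\"utzenberger. Sur le produit de concat\'enation non ambigu. \emph{Semigroup Forum}, 13:47--75, 1976.

\bibitem{str}
H.~Straubing. Finite semigroup varieties of the form $\mathbf{V}*\mathbf{D}$. \emph{Journal of Pure and Applied Algebra}, 36:53--94, 1985.

\bibitem{tw}
D.~Th\'erien and T.~Wilke. Over words, two variables are as powerful as one quantifier alternation. In \emph{STOC 1998}, pages 234--240.

\end{thebibliography}

\end{document}
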